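\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{^{\intercal}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
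\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bSi}{\boldsymbol{\Sigma}}
\newcommand{\bTh}{\boldsymbol{\Theta}}

\begin{document}

\title{Linear-quadratic McKean-Vlasov control with random coefficients\\
on finite and infinite horizon: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Basei and Pham that solves
linear-quadratic McKean-Vlasov control problems with random affine coefficients.
A single It\^o identity yields both the global solvability of the two Riccati
equations and the optimality of the feedback control. The mean-field backward
equation is solved by the Riesz representation theorem. No verification theorem
is used, and no existence theorem for Riccati or backward equations. The argument
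also covers the infinite horizon, where it makes one of the original hypotheses
unnecessary.
\end{abstract}

\section{Introduction}

Let $T>0$ be a horizon, $\rho\ge0$ a discount rate and $W$ a real Brownian motion.
The filtration $\F=(\Fc_t)$ is the usual augmentation of the one generated by $W$
and by a $\sigma$-algebra $\Gc$ independent of $W$. The set $\Ac$ of controls
consists of the progressively measurable $\R^m$-valued processes $\alpha$ with
$\int_0^Te^{-\rho t}\E|\alpha_t|^2dt<\infty$, identified when they agree
$dt\otimes d\mathbb{P}$-a.e. We write $\bar\zeta$ for $\E[\zeta]$ and usually omit
the time index. The $\R^d$-valued state starts from a square-integrable
$\Gc$-measurable variable $X_0$ and obeys
\begin{equation}\label{state}
dX=(\beta+BX+\tilde B\bar X+C\alpha+\tilde C\bar\alpha)\,dt
+(\gamma+DX+\tilde D\bar X+F\alpha+\tilde F\bar\alpha)\,dW .
\end{equation}
The problem is to find
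\begin{equation}\label{problem}
V_0=\inf_{\alpha\in\Ac}J(\alpha),\qquad
J(\alpha)=\E\Big[\int_0^Te^{-\rho t}f_t\,dt+e^{-\rho T}g\Big].
\end{equation}
With the notation $\hat B=B+\tilde B$, $\hat Q=Q+\tilde Q$, and so on, the costs are
\begin{align*}
f&=(X-\bar X)\tr Q(X-\bar X)+\bar X\tr\hat Q\bar X
 +2\alpha\tr I(X-\bar X)+2\bar\alpha\tr\hat I\bar X\\
&\qquad+(\alpha-\bar\alpha)\tr N(\alpha-\bar\alpha)+\bar\alpha\tr\hat N\bar\alpha
 +2M\tr X+2H\tr\alpha,\\
g&=(X_T-\bar X_T)\tr P(X_T-\bar X_T)+\bar X_T\tr\hat P\bar X_T+2L\tr X_T .
\end{align*}
The vectors $\beta,\gamma,M,H,L$ are random and the matrices are deterministic.

Under the conditions recalled in Section \ref{S:ass}, Basei and Pham
\cite[Theorem 3.4]{BP} showed that this problem has exactly one optimal control,
\begin{equation}\label{opt}
\alpha^*=-S^{-1}U(X^*-\bar X^*)-\hat S^{-1}(V\bar X^*+O)-S^{-1}(\xi-\bar\xi),
\end{equation}
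where $X^*$ is the associated state. The coefficients are built from two Riccati
equations and a linear mean-field backward stochastic differential equation (BSDE),
all of which are uniquely solvable. They also computed $V_0$ and treated the
infinite horizon \cite[Theorem 5.6]{BP}. We reprove these results as Theorems
\ref{T:main} and \ref{T:inf}.

The two Riccati equations go back to Yong \cite{Yong}, who found them by decoupling
the optimality system; see also \cite{Sun,LSY}. The proof in \cite{BP} combines a
martingale optimality principle in mean with a completion of squares. It takes the
solvability of the BSDE from \cite{LSX}, and that of each Riccati equation from
classical linear-quadratic theory \cite{YZ}. For the second equation this requires
a matrix inequality involving the solution of the first. The closest later work is
that of Mei, Wei and Yong \cite{MWY}. In a more general model, they split every
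process into its mean and its fluctuation, complete a square in each component with
the help of two adjoint equations, and study the solvability of the Riccati
equations separately. When the volatility depends on neither state nor control,
the splitting gives two independent control problems \cite{HFG}.

Our proof rests on three observations, each with a precedent. First, the
coefficients are operators on $L^2$ that multiply and invert like matrices, and
It\^o's formula does not leave this class. The two Riccati equations thus become
one, and only one It\^o computation is needed for the cost. Operator coefficients
appear in \cite{ELN} in discrete time and in \cite{WYY} for open-loop solutions.
Second, the resulting identity bounds both Riccati solutions at once, from above
and from below. Ruling out explosion through the cost is a classical device; see
\cite{Bis,CFGT}. Third, after a feedback substitution the state enters the cost only
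through a linear functional, whose Riesz representative solves the BSDE. This is the
transposition idea of L\"u and Zhang \cite{LZ}. We apply it directly to the
closed-loop equation, so that no fixed point argument is required. Our contribution
is this arrangement, in which the three existence theorems imported in \cite{BP},
the matrix inequality and the verification theorem all become unnecessary.

Section \ref{S:ass} contains the assumptions and the duality lemma, and Section
\ref{S:opt} the proof of the main theorem. Section \ref{S:rem} gathers some
remarks. The infinite horizon is the subject of Section \ref{S:inf}.

\section{Assumptions and duality lemma}\label{S:ass}

We set $\ip{\zeta}{\zeta'}=\E[\zeta\tr\zeta']$ and
$\|\zeta\|^2=\ip{\zeta}{\zeta}$. In any dimension, $L^2_t$ is the space of
square-integrable $\Fc_t$-measurable vectors, $L^2_\F$ that of progressively
measurable processes with $\int_0^Te^{-\rho t}\|\phi_t\|^2dt<\infty$, and $\Sc^2$
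that of continuous adapted processes with $\E\sup_t|\phi_t|^2<\infty$. For a matrix,
$|\cdot|$ is the operator norm, and a scalar stands for that multiple of the
identity. The assumptions are those of \cite{BP}.

\begin{itemize}
\item[\bf(H1)] $\beta,\gamma\in L^2_\F$, and
$B,\tilde B,C,\tilde C,D,\tilde D,F,\tilde F$ are bounded measurable functions of time.
\item[\bf(H2)] $M,H\in L^2_\F$ and $L\in L^2_T$. The matrices
$Q,\tilde Q,N,\tilde N,I,\tilde I$ are bounded measurable functions of time, and
$Q,\tilde Q,N,\tilde N,P,\tilde P$ are symmetric. For some $\delta>0$ and all $t$,
\[
N,\hat N\ge\delta,\qquad P,\hat P\ge0,\qquad Q\ge I\tr N^{-1}I,\qquad
\hat Q\ge\hat I\tr\hat N^{-1}\hat I .
\]
\end{itemize}

Besides basic It\^o calculus (including ordinary linear SDEs), Gronwall's lemma and
the Riesz theorem, we use two textbook facts.
\begin{itemize}
\item[-] \emph{Martingale representation} \cite[Section III.4]{JS}. Every
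square-integrable $\F$-martingale is its initial value plus $\int Z\,dW$, for a
unique $Z\in L^2_\F$.
\item[-] \emph{Cauchy-Lipschitz theorem} \cite[Section I.5]{Hale}. Let $\Phi_t(k)$ be
measurable in $t$. Suppose it is bounded and Lipschitz in $k$, uniformly in $t$, on
compact subsets of a finite-dimensional open set $\Oc$. Then $\dot k=-\Phi_t(k)$,
with $k_T\in\Oc$ given, has a unique maximal absolutely continuous solution in $\Oc$.
If this solution stays in a compact subset of $\Oc$, it is defined on all of $[0,T]$.
\end{itemize}

\paragraph{Pairs.} Two matrices $A,\hat A$ of the same size define an operator on
random vectors,
\[
(A\oplus\hat A)\zeta=A(\zeta-\bar\zeta)+\hat A\bar\zeta ,
\]
which we call a \emph{pair}. Centred vectors are orthogonal to constant ones, and
deterministic matrices preserve both kinds. Hence sums, products, inverses and
adjoints (written $\tr$) of pairs are computed componentwise. Inequalities between
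pairs are also meant componentwise, and a single matrix $A$ is the pair $A\oplus A$.

Put $\bB=B\oplus\hat B$, and define $\bC,\bD,\bF,\bQ,\bN,\bI,\bP$ in the same way.
The problem then reads
\begin{gather*}
dX=(\beta+\bB X+\bC\alpha)\,dt+(\gamma+\bD X+\bF\alpha)\,dW,\\
\E f=q(X,\alpha)+2\ip{M}{X}+2\ip{H}{\alpha},\qquad
\E g=\ip{X_T}{\bP X_T}+2\ip{L}{X_T},
\end{gather*}
where $q(X,\alpha)=\ip{X}{\bQ X}+2\ip{\alpha}{\bI X}+\ip{\alpha}{\bN\alpha}$.
The minimum of $q$ over $\alpha$ is $\ip{X}{(\bQ-\bI\tr\bN^{-1}\bI)X}$, so
{\bf(H2)} gives $q\ge0$.

\paragraph{Linear equations.} Let $\bA=A\oplus\hat A$ and
$\bSi=\Sigma\oplus\hat\Sigma$ be bounded measurable in time. For $\zeta\in L^2_s$
and $\phi,\psi\in L^2_\F$, the equation
\begin{equation}\label{fwd}
dX=(\bA X+\phi)\,dt+(\bSi X+\psi)\,dW,\qquad X_s=\zeta,
\end{equation}
has a unique solution in $\Sc^2$ on $[s,T]$. Indeed, its mean must be the solution
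$\mu$ of $\dot\mu=\hat A\mu+\bar\phi$, $\mu_s=\bar\zeta$. Replacing $\bar X$ by $\mu$
leaves an ordinary linear SDE. Its solution satisfies
$\frac{d}{dt}(\bar X-\mu)=A(\bar X-\mu)$, so it does have mean $\mu$. Gronwall's
lemma, applied to $\frac{d}{dt}\|X\|^2=2\ip{X}{\bA X+\phi}+\|\bSi X+\psi\|^2$, gives
\begin{equation}\label{est}
\sup_{s\le t\le T}\|X_t\|^2\le
c\Big(\|\zeta\|^2+\int_s^T(\|\phi\|^2+\|\psi\|^2)\,dt\Big),
\end{equation}
where $c$ depends only on $T$ and on the bounds for $\bA$ and $\bSi$. In particular,
\eqref{state} is well posed and $J$ is finite on $\Ac$.

The backward equation is the adjoint of \eqref{fwd}. Let $\Ec$ be the Hilbert space
$L^2_0\times L^2_\F\times L^2_\F$ of data $(\zeta,\phi,\psi)$ for $s=0$, with the
undiscounted scalar product.

\begin{Lemma}[\textbf{Duality}]\label{L:dual}
Let $\theta\in L^2_\F$ and $L\in L^2_T$. The equation
\begin{equation}\label{bwd}
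dY=-(\theta+\bA\tr Y+\bSi\tr Z)\,dt+Z\,dW,\qquad Y_T=L,
\end{equation}
has a unique solution $(Y,Z)\in\Sc^2\times L^2_\F$. Moreover, $(Y_0,Y,Z)$ is the only
triple $(y,Y,Z)\in\Ec$ such that, for all $(\zeta,\phi,\psi)\in\Ec$, the solution of
\eqref{fwd} satisfies
\begin{equation}\label{dual}
\ip{L}{X_T}+\int_0^T\ip{\theta}{X}\,dt
=\ip{y}{\zeta}+\int_0^T\big(\ip{Y}{\phi}+\ip{Z}{\psi}\big)\,dt .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{est}, the left side of \eqref{dual} is a bounded linear form on $\Ec$. By
the Riesz theorem, exactly one triple satisfies \eqref{dual}. It remains to show that
a triple $(y,Y,Z)\in\Ec$ satisfies \eqref{dual} if and only if $(Y,Z)$ solves
\eqref{bwd} and $y=Y_0$.

Let $b=\bA X+\phi$ and $\sigma=\bSi X+\psi$. The triple $(\zeta,b,\sigma)$ ranges over
all of $\Ec$, because any process $X=\zeta+\int b\,dt+\int\sigma\,dW$ solves \eqref{fwd}
with $\phi=b-\bA X$ and $\psi=\sigma-\bSi X$. With $v=\theta+\bA\tr Y+\bSi\tr Z$,
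condition \eqref{dual} is therefore equivalent to
\begin{equation}\label{dual2}
\ip{L}{X_T}+\int_0^T\ip{v}{X}\,dt
=\ip{y}{\zeta}+\int_0^T\big(\ip{Y}{b}+\ip{Z}{\sigma}\big)\,dt
\quad\text{for all }(\zeta,b,\sigma)\in\Ec .
\end{equation}
By martingale representation, $dY'=-v\,dt+Z'dW$, $Y'_T=L$ has exactly one solution in
$\Sc^2\times L^2_\F$, with $Y'_t=\E[L+\int_t^Tv_r\,dr\,|\,\Fc_t]$. By It\^o's product
rule, the left side of \eqref{dual2} equals
$\ip{Y'_0}{\zeta}+\int_0^T(\ip{Y'}{b}+\ip{Z'}{\sigma})\,dt$. So \eqref{dual2} holds if
and only if $(y,Y,Z)=(Y'_0,Y',Z')$ in $\Ec$, which is the required equivalence.
\end{proof}

\section{The optimal control}\label{S:opt}

The unknowns are a pair $\bK=K\oplus\Lambda$ of symmetric matrices, processes $Y,Z$
and a real function $R$. Define
\begin{equation}\label{coef}
\begin{aligned}
\bS&=\bN+\bF\tr K\bF, & \bU&=\bI+\bF\tr K\bD+\bC\tr\bK, & \bTh&=-\bS^{-1}\bU,\\
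\bA&=\bB+\bC\bTh, & \bSi&=\bD+\bF\bTh, & \kappa&=H+\bF\tr K\gamma,\\
\eta&=\kappa+\bC\tr Y+\bF\tr Z, & \theta&=M+\bK\beta+\bD\tr K\gamma+\bTh\tr\kappa .
\end{aligned}
\end{equation}
Note that the volatility coefficients are multiplied by $K$, not by $\bK$. Set also
\begin{align*}
\Phi(\bK)&=\bQ-\rho\bK+\bK\bB+\bB\tr\bK+\bD\tr K\bD-\bU\tr\bS^{-1}\bU,\\
h&=\ip{\gamma}{K\gamma}+2\ip{Y}{\beta}+2\ip{Z}{\gamma}-\ip{\eta}{\bS^{-1}\eta}.
\end{align*}
The backward system of \cite[Section 3]{BP} is
\begin{align}
\dot\bK&=-\Phi(\bK), & \bK_T&=\bP,\label{ric}\\
dY&=-\big(\theta+(\bA-\rho)\tr Y+\bSi\tr Z\big)\,dt+Z\,dW, & Y_T&=L,\label{Y}\\
\dot R&=\rho R-h, & R_T&=0.\label{R}
\end{align}
To recover its original form, read off the components. One finds
$\bS=S\oplus\hat S$, $\bU=U\oplus V$, $\eta-\bar\eta=\xi-\bar\xi$ and $\bar\eta=O$, where
\begin{equation}\label{comp}
\begin{aligned}
S&=N+F\tr KF, & \hat S&=\hat N+\hat F\tr K\hat F,\\
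U&=I+F\tr KD+C\tr K, & V&=\hat I+\hat F\tr K\hat D+\hat C\tr\Lambda,\\
\xi&=H+C\tr Y+F\tr(K\gamma+Z),\quad &
O&=\bar H+\hat C\tr\bar Y+\hat F\tr(K\bar\gamma+\bar Z).
\end{aligned}
\end{equation}
The two components of \eqref{ric} are the Riccati equations for $K$ and $\Lambda$, and
\eqref{opt} reads $\alpha^*=\bTh X^*-\bS^{-1}\eta$.

\emph{We may assume that $\rho=0$.} Indeed, multiply $X,\alpha,\beta,\gamma,M,H,Y,Z$ by
$e^{-\rho t/2}$, $L$ by $e^{-\rho T/2}$ and $R$ by $e^{-\rho t}$, and replace $\bB$ by
$\bB-\rho/2$. This turns the problem and the system into their undiscounted versions.
It does not change $J$, $\bK$, $\bS$, $\bTh$ or any value at time $0$.

\paragraph{Step 1: the identity.} Suppose that $\bK$ solves \eqref{ric} on an interval
$[s,T]$ on which $\bS^{-1}$ is bounded. Let $X$ be a state process started at time $s$,
with control $\alpha$, and put $u=\alpha-\bTh X$. In terms of $u$, the state equation is
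\begin{equation}\label{closed}
dX=(\bA X+\beta+\bC u)\,dt+(\bSi X+\gamma+\bF u)\,dW .
\end{equation}
This is of the form \eqref{fwd}, so it has a unique solution for each $u\in L^2_\F$.
Hence, for a fixed initial value, \emph{$\alpha\mapsto u$ is a bijection of $L^2_\F$}.

Let $b=\beta+\bB X+\bC\alpha$ and $\sigma=\gamma+\bD X+\bF\alpha$. Since
$\ip{X}{\bK X}=\E[X\tr KX]+\bar X\tr(\Lambda-K)\bar X$, It\^o's formula shows that this
function of time is absolutely continuous, with
\[
\frac{d}{dt}\ip{X}{\bK X}=\ip{X}{\dot\bK X}+2\ip{\bK X}{b}+\ip{\sigma}{K\sigma}.
\]
Add $\E f$ and sort the terms by their degree in $(X,\alpha)$:
\begin{align*}
\frac{d}{dt}\ip{X}{\bK X}+\E f
&=\ip{X}{(\dot\bK+\bQ+\bK\bB+\bB\tr\bK+\bD\tr K\bD)X}
 +2\ip{\alpha}{\bU X}+\ip{\alpha}{\bS\alpha}\\
&\quad+2\ip{X}{M+\bK\beta+\bD\tr K\gamma}+2\ip{\alpha}{\kappa}+\ip{\gamma}{K\gamma}.
\end{align*}
By \eqref{ric}, the operator in the first term is $\bU\tr\bS^{-1}\bU$, so the first line
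equals $\ip{u}{\bS u}$. Substituting $\alpha=u+\bTh X$ in the second line gives
\begin{equation}\label{id}
\frac{d}{dt}\ip{X}{\bK X}+\E f
=\ip{u}{\bS u}+2\ip{u}{\kappa}+2\ip{\theta}{X}+\ip{\gamma}{K\gamma}.
\end{equation}

\paragraph{Step 2: the Riccati equation.} Choose $\eps>0$ with
$\eps(|F|^2+|\hat F|^2)\le\delta/2$ at all times. Let $\Oc$ be the open set of symmetric
pairs $K\oplus\Lambda$ with $K>-\eps$. On $\Oc$ we have $\bS\ge\delta/2$, so the
Cauchy-Lipschitz theorem applies to \eqref{ric}. Let $\bK$ be the maximal solution, and
let $s>0$ belong to its interval of definition.

Equation \eqref{ric} does not involve $\beta,\gamma,M,H$. We may therefore use \eqref{id}
for the problem in which these vanish, started at time $s$ from any $\zeta\in L^2_s$.
Integration gives
\begin{equation}\label{hom}
\int_s^Tq(X,\alpha)\,dt+\ip{X_T}{\bP X_T}
=\ip{\zeta}{\bK_s\zeta}+\int_s^T\ip{u}{\bS u}\,dt .
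\end{equation}
The left side and the last integral are nonnegative. The choice $u=0$ gives
$\ip{\zeta}{\bK_s\zeta}\ge0$. The choice $\alpha=0$ and \eqref{est} give
$\ip{\zeta}{\bK_s\zeta}\le c\|\zeta\|^2$, with $c$ independent of $s$. Taking $\zeta=x$ and
$\zeta=xW_s/\sqrt s$ for $x\in\R^d$, we obtain
\[
0\le\Lambda_s\le c,\qquad 0\le K_s\le c .
\]
These bounds define a compact subset of $\Oc$. Hence $\bK$ exists on $[0,T]$ and satisfies
them throughout, and $\bS\ge\delta$. Any other solution of \eqref{ric} is continuous and
agrees with $\bK$ as long as it stays in $\Oc$. It therefore never leaves $\Oc$, and
equals $\bK$.

\paragraph{Step 3: the minimization.} All the pairs in \eqref{coef} are now bounded, and
$\kappa,\theta\in L^2_\F$. Lemma \ref{L:dual} gives the unique solution of \eqref{Y}. Then
$\eta\in L^2_\F$, the function $h$ is integrable, and $R_t=\int_t^Th_r\,dr$ is the unique
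solution of \eqref{R}.

Let $\alpha\in\Ac$. Integrating \eqref{id} over $[0,T]$, we get
\[
J(\alpha)=\ip{X_0}{\bK_0X_0}
+\int_0^T\big(\ip{u}{\bS u}+2\ip{u}{\kappa}+\ip{\gamma}{K\gamma}\big)\,dt
+2\Big(\ip{L}{X_T}+\int_0^T\ip{\theta}{X}\,dt\Big).
\]
By \eqref{closed} and \eqref{dual}, the last parenthesis equals
$\ip{Y_0}{X_0}+\int_0^T(\ip{Y}{\beta+\bC u}+\ip{Z}{\gamma+\bF u})\,dt$. The terms linear in
$u$ thus add up to $2\ip{u}{\eta}$, and
\begin{equation}\label{final}
J(\alpha)=\ip{X_0}{\bK_0X_0}+2\ip{Y_0}{X_0}+R_0
+\int_0^T\ip{u+\bS^{-1}\eta}{\bS(u+\bS^{-1}\eta)}\,dt .
\end{equation}
Since $\bS\ge\delta$ and $\alpha\mapsto u$ is a bijection, $J$ has exactly one minimizer.
It is given by $u=-\bS^{-1}\eta$, that is, by \eqref{opt}. Returning to a general $\rho$,
we have established the main theorem.

\begin{Theorem}\label{T:main}
Assume {\bf(H1)}-{\bf(H2)}. The system \eqref{ric}-\eqref{R} has a unique solution with
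$K,\Lambda,R$ absolutely continuous and $(Y,Z)\in\Sc^2\times L^2_\F$. It satisfies
$K,\Lambda\ge0$ and $S,\hat S\ge\delta$. Among the coefficients \eqref{comp},
$S,\hat S,U,V$ are bounded and $\xi,O$ are square-integrable. Problem \eqref{problem} has
exactly one optimal control, given by \eqref{opt}, and
\begin{equation}\label{value}
V_0=\E\big[(X_0-\bar X_0)\tr K_0(X_0-\bar X_0)\big]+\bar X_0\tr\Lambda_0\bar X_0
+2\,\E[Y_0\tr X_0]+R_0 .
\end{equation}
\end{Theorem}

\section{Remarks and extensions}\label{S:rem}

\begin{remark}
The inequalities in {\bf(H2)} enter only in Step 2. Without them, \eqref{opt} and
\eqref{value} remain true whenever \eqref{ric} has a solution on $[0,T]$ with $\bS$
uniformly positive definite.
\end{remark}

\begin{remark}
With several independent Brownian motions, each of $\gamma,\bD,\bF,\bSi,Z$ carries an index,
and every product of two such objects is summed over that index. The proofs are otherwise
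the same.
\end{remark}

\begin{remark}
Theorem \ref{T:main} corrects two slips in the 2017 arXiv text of \cite{BP}. The explicit
formula for $R$ printed there has the wrong sign and lacks the factor $2$ in front of
$\beta\tr Y$; our equation \eqref{R} is the one in their backward system. Also, their
statement lists $O$ as bounded, whereas it is only square-integrable, which is all that
their proof uses. To see both points, take $d=m=1$, $\rho=X_0=0$, $\gamma=N=P=1$, a
deterministic $H\in L^2$, and all other coefficients zero. Then $O=H$ and $h=1-H^2$, and
direct minimization gives $V_0=\int_0^T(1-H^2)\,dt$.
\end{remark}

\section{The infinite-horizon problem}\label{S:inf}

Now let $T=\infty$ and $\rho>0$, and drop the terminal cost. The spaces $\Ac$ and $L^2_\F$
are defined as before, with integrals over $\R_+$. We keep the labels of \cite{BP}.

\begin{itemize}
\item[] {\bf(H1')}-{\bf(H2')}\quad The matrices are constant, and {\bf(H1)}-{\bf(H2)} hold on
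$\R_+$, without the conditions on $P,\tilde P,L$.
\item[] {\bf(H3')}\quad $\rho>2(|B|+|\tilde B|+|D|^2+|\tilde D|^2)$.
\end{itemize}
Equation \eqref{ric} becomes $\Phi(\bK)=0$ for a constant pair $\bK$. Equation \eqref{Y} loses
its terminal condition, and $R_t=\int_t^\infty e^{-\rho(r-t)}h_r\,dr$. Given a solution $\bK$,
with $\bA=A\oplus\hat A$ and $\bSi=\Sigma\oplus\hat\Sigma$ as in \eqref{coef}, the remaining
hypotheses of \cite{BP} are the following.
\begin{itemize}
\item[] {\bf(H4')}\quad Equation \eqref{Y} has a solution in $L^2_\F\times L^2_\F$.
\item[] {\bf(H5')}\quad $\rho>2\max\{|A|+|\Sigma|^2,\,|\hat A|\}$.
\end{itemize}
We shall not assume {\bf(H4')}. For other proofs that stability makes such equations
solvable, see \cite{SYZ,MWY2}.

We rescale as in Section \ref{S:opt}. From now on the norms are undiscounted, and the drift
coefficients are $\bB-\rho/2$ and $\bA-\rho/2$. The next lemma takes the place of \eqref{est}.

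\begin{Lemma}\label{L:stab}
Let $\bA,\bSi$ be any constant pairs with $\rho>2|\hat A|$ and $\rho>2|A|+|\Sigma|^2$. Then the
solution of \eqref{fwd} on $[s,\infty)$, with $\bA-\rho/2$ in place of $\bA$, satisfies
\[
\int_s^\infty\|X\|^2dt\le c\Big(\|\zeta\|^2+\int_s^\infty(\|\phi\|^2+\|\psi\|^2)\,dt\Big).
\]
\end{Lemma}

\begin{proof}
Put $X^\circ=X-\bar X$. By It\^o's formula and Young's inequality, for some $\eps,c>0$,
\begin{align*}
\tfrac{d}{dt}|\bar X|^2&=2\bar X\tr\big((\hat A-\tfrac\rho2)\bar X+\bar\phi\big)
\le-\eps|\bar X|^2+c\|\phi\|^2,\\
\tfrac{d}{dt}\|X^\circ\|^2&=2\ip{X^\circ}{(A-\tfrac\rho2)X^\circ+\phi}
+\|\Sigma X^\circ+\hat\Sigma\bar X+\psi\|^2\\
&\le-\eps\|X^\circ\|^2+c\big(|\bar X|^2+\|\phi\|^2+\|\psi\|^2\big).
\end{align*}
Integrate the first inequality, then the second.
\end{proof}

The lemma applies to $(\bB,\bD)$ under {\bf(H3')}, so $J$ is finite on $\Ac$. It applies to the
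closed-loop pairs $(\bA,\bSi)$ under {\bf(H5')}.

\paragraph{Steps 1-2.} Step 1 is local in time and needs no change. By Step 2 with $\bP=0$, the
autonomous equation $\dot\bk=\Phi(\bk)$, $\bk(0)=0$ has a solution $\bk\ge0$ on $\R_+$. By
\eqref{hom}, for $\zeta\in L^2_1$,
\[
\ip{\zeta}{\bk(\tau)\zeta}=\min_\alpha\int_1^{1+\tau}q(X,\alpha)\,dt ,
\]
where $X$ starts from $X_1=\zeta$ and $\beta=\gamma=0$. The right side is nondecreasing in $\tau$
because $q\ge0$. It is at most $c\|\zeta\|^2$, by Lemma \ref{L:stab} with $\alpha=0$. So both
components of $\bk(\tau)$ increase to finite limits, which form a pair $\bK\ge0$. Since
$\dot\bk(\tau)\to\Phi(\bK)$ and $\bk$ is bounded, $\Phi(\bK)=0$.

\paragraph{Step 3.} Let $\bK\ge0$ be any solution of $\Phi(\bK)=0$ for which {\bf(H5')} holds. By
Lemma \ref{L:stab} and the Riesz theorem, exactly one triple
$(y,Y,Z)\in L^2_0\times L^2_\F\times L^2_\F$ satisfies
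\begin{equation}\label{dualinf}
\int_0^\infty\ip{\theta}{X}\,dt
=\ip{y}{\zeta}+\int_0^\infty\big(\ip{Y}{\phi}+\ip{Z}{\psi}\big)\,dt
\end{equation}
for all data $(\zeta,\phi,\psi)$ of the rescaled closed-loop equation \eqref{fwd}.

Fix $T<\infty$. The same two results, applied from time $T$, give $L^T\in L^2_T$ such that
$\int_T^\infty\ip{\theta}{X}\,dt=\ip{L^T}{X_T}$ whenever $\phi$ and $\psi$ vanish after $T$. For such
data, \eqref{dualinf} is \eqref{dual} with $L=L^T$. By Lemma \ref{L:dual}, $(Y,Z)$ solves the BSDE on
$[0,T]$ and $y=Y_0$. As $T$ is arbitrary, {\bf(H4')} holds. Conversely, any solution in
$L^2_\F\times L^2_\F$ satisfies \eqref{dual} with $L=Y_T$, for every $T$. The function
$T\mapsto\ip{Y_T}{X_T}$ is integrable, so it tends to $0$ along some sequence $T_n\to\infty$. This
gives \eqref{dualinf}, hence uniqueness.

Finally, Lemma \ref{L:stab} shows that $X\in L^2_\F$ as soon as $\alpha\in L^2_\F$ or $u\in L^2_\F$.
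So $\alpha\mapsto u$ is again a bijection of $L^2_\F$. Integrate \eqref{id} over $[0,T_n]$, where now
$T_n\to\infty$ is chosen with $\|X_{T_n}\|\to0$. Passing to the limit and using \eqref{dualinf}, we
obtain \eqref{final} with $T=\infty$. This proves the following result.

\begin{Theorem}\label{T:inf}
Under {\bf(H1')}-{\bf(H3')}, the equation $\Phi(\bK)=0$ has a solution $\bK\ge0$. For any such
solution satisfying {\bf(H5')}, equation \eqref{Y} has a unique solution in $L^2_\F\times L^2_\F$.
The infinite-horizon problem then has exactly one optimal control, given by \eqref{opt}, and its
value is \eqref{value}.
\end{Theorem}

\end{document}
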